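# Absence of bubbling for the $p$-Sobolev flow on manifolds of positive scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $p$-Sobolev flow on a closed Riemannian manifold, the $p$-Laplacian counterpart of the Yamabe flow. For $2<p\le (n+2)/3$ and positive scalar curvature we prove that no solution concentrates, whatever its initial energy. Every solution ends up in one fixed compact subset of $C^1$ and approaches the set of stationary solutions. In particular, the positive solutions of the critical $p$-Laplace equation form a compact set, with no assumption on their energy. Neither the upper bound on $p$ nor the sign of the curvature can be dropped. The proof rests on an almost monotone quantity and uses no blow-up analysis.

## 1 Introduction

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\ge3$, with scalar curvature $\mathrm{Scal}$. Fix $p\in(2,n)$ and put $p^*=\frac{np}{n-p}$, $q=p^*-1$. Let $h\in C^\infty(M)$ be such that the energy is coercive:
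$$E(u):=\int_M|\nabla u|^p+h|u|^p\ \ge\ c\,\|u\|_{W^{1,p}(M)}^p\qquad\text{for some }c>0 .$$
The subject of this paper is the doubly nonlinear problem
$$
\begin{cases}
\partial_t u^q-\Delta_pu+hu^{p-1}=\lambda(t)u^q&\text{in }M\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }M,\\
\|u(t)\|_{L^{p^*}(M)}=1&\text{for }t\ge0,
\end{cases}\tag{1.1}
$$
with data in $\mathcal U:=\{u_0\in C^1(M): u_0>0,\ \|u_0\|_{p^*}=1\}$. It has a unique global positive solution, and $\lambda(t)=E(u(t))$ decreases to a limit $\lambda_\infty>0$ (Proposition 3.2).

Kuusi, Misawa and Nakamura [21] studied this flow on Euclidean domains, with $h=0$, and named it the *$p$-Sobolev flow*. They proved boundedness, positivity and gradient regularity on finite time intervals, and later global existence [22]. Among their motives are the classification of limits as $t\to\infty$ and a $p$-Laplacian version of the Yamabe problem on compact manifolds. Their bounds grow exponentially in time, so they do not decide whether the volume concentrates at infinity. Our main result rules this out on manifolds of positive scalar curvature.

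**Theorem 1.1 (No bubbling).** *Suppose that $2<p\le\frac{n+2}3$ and $\mathrm{Scal}>0$. There are $C_*\ge1$ and $\alpha\in(0,1)$, depending only on $(M,g)$, $p$ and $h$, such that for every $u_0\in\mathcal U$ the solution of (1.1) satisfies*
$$C_*^{-1}\le u(\cdot,t)\le C_*,\qquad \|u(t)\|_{C^{1,\alpha}(M)}\le C_*,\qquad\lambda(t)\le C_*\tag{1.2}$$
*for all sufficiently large $t$. The limit points of $u(t)$ in $C^1(M)$ as $t\to\infty$ form a nonempty compact connected set of positive solutions of $-\Delta_pu+hu^{p-1}=\lambda_\infty u^q$.*

Since $C_*$ does not depend on $u_0$, the theorem contains an a priori estimate for the elliptic problem.

**Theorem 1.2 (Compactness).** *Under the hypotheses of Theorem 1.1, the positive weak solutions of*
$$-\Delta_pU+hU^{p-1}=U^{p^*-1}\quad\text{in }M\tag{1.3}$$
*form a nonempty compact subset of $C^1(M)$.*

Both hypotheses are needed.

**Theorem 1.3 (Optimality).** *Let $2<p<n$. Suppose that $p>\frac{n+2}3$, or that $\mathrm{Scal}$ is negative at some point, or that $g$ is flat near some point. Then there is $h_0>0$ with the following property. If $h\ge h_0$, then for every $L$ some solution of (1.1) satisfies $\limsup_{t\to\infty}\|u(t)\|_\infty\ge L$.*

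Theorem 1.1 gives convergence of $u(t)$ whenever the solutions at the level $\lambda_\infty$ form a totally disconnected set. We do not prove uniqueness of the limit in general. For $p=2$ that step uses the Łojasiewicz–Simon inequality, which is not available for the degenerate operator.

The proof is carried out on the pressure $v$, a multiple of $u^{-p/(n-p)}$. A first order expression $P$ in $v$ is constant on each Aubin–Talenti bubble, where it equals the reciprocal of the scale. We follow a truncated version of
$$\int_MP^{\frac n{p-2}}\,u^{p^*},$$
which gives the greatest weight to the most concentrated bubble. The exponent $n/(p-2)$ is the one for which the first order part of the time derivative is exactly the term computed by an identity of Obata type (Lemmas 4.2 and 4.3). That identity has a square term with the right sign, which accounts for all interactions between bubbles. It also has a Ricci term, which one more integration by parts turns into scalar curvature (Lemma 4.5). The remaining errors are of lower order or are controlled by the energy dissipation, which is integrable in time.

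For $p=2$ and $h=\frac{n-2}{4(n-1)}\mathrm{Scal}$, problem (1.1) is the Yamabe flow. Its convergence was proved by Ye [31] in the locally conformally flat case, by Schwetlick and Struwe [28] for $3\le n\le5$ under an energy bound, and by Brendle [5, 6] for arbitrary energy (with further hypotheses when $n\ge6$). Jin and Xiong [18, 19] treated the Dirichlet problem for $p=2$. These works depend on conformal invariance or on the linearity of the Laplacian. For $p\neq2$ we know of no earlier result on a closed manifold that excludes bubbling at arbitrary energy. In contrast with $p=2$, no positive mass theorem enters here and the round sphere is not exceptional.

Theorem 1.2 corresponds to the compactness theorems of Druet [16] and of Khuri, Marques and Schoen [20] for $p=2$. For $p\ne2$, minimizing solutions of (1.3) were found by Druet [14], and sequences of bounded energy were analysed by Saintier [27]. The role of the scalar curvature for $p>2$, and the exponent $(n+2)/3$, first appeared in the study of optimal Sobolev inequalities [13, 2]. A rigidity theorem and a sup–inf inequality under nonnegative Ricci curvature were obtained recently in [32].

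The function $P$ and the elliptic identity are not new. They go back to Obata [25] and, for the $p$-Laplacian, to Serrin and Zou [29]. They were used for classification in [9, 7, 26], with powers of $P$ as weights in [26], and for stability in [10]. Dolbeault, Esteban and Loss [12] combined such identities with nonlinear flows when $p=2$. Our contribution is the almost monotone quantity and the passage from Ricci to scalar curvature.

Section 2 collects notation and tools. Section 3 gives the basic properties of the flow, its pressure form and a De Giorgi type lemma. Section 4 contains the main estimate, and Section 5 proves the three theorems. Some standard facts are proved in Appendices A and B.

## 2 Preliminaries

### 2.1 Notation

We write
$$p'=\frac p{p-1},\qquad a=\frac{n-p}p,\qquad\beta=\frac{n-p}{p-1},\qquad\sigma=p^*-p .$$
The condition $p\le(n+2)/3$ means $\beta\ge2$. Integrals with no indicated domain or measure are taken over $M$ with the Riemannian volume. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $(M,g)$, $p$ and $h$. The best constant in $S\|z\|_{p^*}^p\le\|\nabla z\|_p^p$ on $\mathbb R^n$ is denoted by $S$. For a vector field $X$ we regard $\nabla X$ as the endomorphism $\xi\mapsto\nabla_\xi X$.

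### 2.2 Technical tools

The following three lemmas are proved in Appendix A. The Euclidean form of the regularity statement in Lemma 2.2 is due to Cianchi and Maz'ya [8].

**Lemma 2.1 (Bochner identity).** *For a vector field $X$ and a function $\psi$, both in $W^{1,2}\cap L^\infty$,*
$$\int\psi\big[\operatorname{tr}\big((\nabla X)^2\big)-(\operatorname{div}X)^2+\mathrm{Ric}(X,X)\big]=\int\nabla\psi\cdot\big(X\operatorname{div}X-\nabla_XX\big).\tag{2.1}$$

**Lemma 2.2 (Second order regularity).** *Let $v\in C^1(M)$ and $X=|\nabla v|^{p-2}\nabla v$. If $\operatorname{div}X\in L^2$, then $X\in W^{1,2}$ and $\|\nabla X\|_2\le C(\|\operatorname{div}X\|_2+\|X\|_\infty)$. For any function $b$, the endomorphism $Q=\nabla X-b\,\mathrm{Id}$ satisfies almost everywhere*
$$\operatorname{tr}(Q^2)\ge\frac{|Q|^2}{p-1},\qquad\nabla v\cdot Q^2X\ge0.\tag{2.2}$$

**Lemma 2.3 (Chain rule).** *Let $J$ be a compact interval. Let $v$ and $\nabla v$ be continuous on $M\times J$ with $v_s\in L^2(M\times J)$, and let $\Lambda$ be absolutely continuous on $J$. Let $f(x,v,\xi,\Lambda)$ be of class $C^1$ and convex in $\xi$. Evaluate $f$ and its derivatives along $(v,\nabla v,\Lambda)$, and assume $\operatorname{div}f_\xi\in L^2(M\times J)$. Then $s\mapsto\int f$ is absolutely continuous and*
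$$\frac d{ds}\int f=\int(f_v-\operatorname{div}f_\xi)\,v_s+\Lambda'\int f_\Lambda .$$

## 3 The flow on a closed manifold

### 3.1 Basic properties

**Definition 3.1.** A *solution* of (1.1) is a positive continuous function $u$ on $M\times[0,\infty)$ such that, for every $T<\infty$, $u\in L^\infty(0,T;W^{1,p})$, $\partial_tu\in L^2(M\times(0,T))$, and (1.1) holds in the sense of distributions with some $\lambda\in L^1(0,T)$.

**Proposition 3.2 (Well-posedness).** *For every $u_0\in\mathcal U$ there is a unique solution, and it has the following properties.*

*(i) $\nabla u$ is locally Hölder continuous on $M\times(0,\infty)$. Moreover $c\le\lambda(t)=E(u(t))\le E(u_0)$, and*
$$\lambda'(t)=-pq\int u^{q-1}u_t^2\quad\text{for a.e. }t>0.\tag{3.1}$$

*(ii) If $u_0\le L$ and $E(u_0)\le\bar\lambda$, then $u\le C(L,\bar\lambda,T)$ on $M\times[0,T]$. Also $u(1)\ge c(L,\bar\lambda)>0$ and $\|u(1)\|_{C^{1,\alpha}}\le C(L,\bar\lambda)$, with $\alpha=\alpha(L,\bar\lambda)>0$.*

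*(iii) The map $u_0\mapsto u$ is continuous from $\mathcal U\subset C^1(M)$ to $C(M\times[0,T])$.*

The proof is given in Appendix B.

### 3.2 The pressure

Fix a solution. Define the pressure $v$, a new time $s$, and $\Lambda$, $H$ by
$$u=\kappa v^{-a},\qquad\kappa^\sigma=\frac{a^{p-1}}{\lambda_\infty},\qquad s=\frac{\lambda_\infty}{aq}\,t,\qquad\Lambda=\frac\lambda{\lambda_\infty},\qquad H=a^{1-p}h.\tag{3.2}$$
Then $\Lambda$ decreases to $1$. We consider only times so large that $1\le\Lambda\le2$. Put
$$X=|\nabla v|^{p-2}\nabla v,\qquad P=\frac1v\Big(\frac n{p'}|\nabla v|^p+\Lambda\Big),\qquad Q=\nabla X-\frac Pn\,\mathrm{Id},\qquad D=\operatorname{tr}Q=\operatorname{div}X-P .$$
A direct computation gives
$$\Delta_p(v^{-a})=-a^{p-1}v^{-n/p'}\Big(\operatorname{div}X-\frac n{p'}\frac{|\nabla v|^p}v\Big),\qquad v^{-aq}=v^{-n/p'-1}.$$
Hence (1.1) becomes
$$F:=\frac{v_s}{v^2}=D+Hv^{p-1}.\tag{3.3}$$
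By (3.1), the dissipation
$$e(s):=\int v^{2-n}F^2\tag{3.4}$$
is integrable near $s=\infty$.

By (3.3) and Lemma 2.2, $X\in L^2_{\rm loc}(0,\infty;W^{1,2})$. Since $|\nabla v|^p=|X|^{p'}$, for almost every $s$ we have $P\in W^{1,2}$ and
$$\nabla P=\frac nv\,Q^{T}\nabla v,\qquad|X||\nabla P|\le p'P|Q|,\qquad\frac{|\nabla v|^p}v=\frac{p'}n\Big(P-\frac\Lambda v\Big).\tag{3.5}$$
We also use the local length $\ell:=(v^{p-1}/P)^{1/p}$. From $Pv\ge\Lambda\ge1$ we get
$$P\ell=(Pv)^{1/p'}\ge1,\qquad\ell\le v,\qquad|X|\le P\ell,\qquad v^{p-1}=P\ell^p.\tag{3.6}$$
For orientation: on a Euclidean bubble of scale $\mu$ one has $Q=0$, $P=\Lambda/\mu$ and $\ell\asymp\mu+|x|$.

### 3.3 A De Giorgi type lemma

Let $N(s):=\max_M1/v(\cdot,s)$.

**Lemma 3.3.** *There is $\nu_0>0$, depending only on $(M,g)$, $p$ and $h$, with the following property. If $L\ge1$, $N\le L$ on $[s_*-1,s_*]$ and $N(s_*)\ge L/2$, then*
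$$\int_{s_*-1}^{s_*}\int_{\{v<4/L\}}v^{-n}\,ds\ge\nu_0 .$$

*Proof.* Work in the metric $L^2g$, for which the Sobolev inequality holds uniformly in $L\ge1$. The function $w=(Lv)^{-a}\le1$ satisfies $c_0\,\partial_sw^q-\Delta_pw\le C$ in this metric, with $c_0=a^{p-2}/q$. Let
$$k_j=3^{-a}-2^{-j}(3^{-a}-4^{-a}),\qquad s_j=s_*-\tfrac12-2^{-j-1},$$
and let $A_j$ be the measure of $\{w>k_j\}$ in $M\times(s_j,s_*)$. Test with $(w-k_j)_+$ times a cutoff in time. Since $4^{-a}\le w\le1$ on its support,
$$\sup_{s_{j+1}<s<s_*}\int(w-k_j)_+^2+\int_{s_{j+1}}^{s_*}\!\!\int|\nabla(w-k_j)_+|^p\le C2^jA_j .$$
The parabolic Sobolev inequality [11, Ch. I] yields $A_{j+1}\le Cb^jA_j^{1+p/n}$ for some $b=b(n,p)$. If $A_0$ is below a fixed constant, then $A_j\to0$ and so $w(s_*)\le3^{-a}$. This contradicts $\max w(s_*)\ge2^{-a}$. Finally, $A_0$ is at most $4^n$ times the integral in the statement. ∎

## 4 Expansion of bubbles

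In this section we assume $\beta\ge2$ and $\mathrm{Scal}>0$. Put
$$m:=\frac n{p-2}>\beta .$$
Fix a smooth convex increasing function $\Phi$ on $(0,\infty)$ that equals $r^m$ for $r\le1$ and is affine for $r\ge2$. For $K\ge1$ write $\Phi_K=\Phi(P/K)$, and let $\varphi$ and $\varphi'$ be its first and second derivatives with respect to $P$. Then
$$\Phi_K\le P\varphi\le C\Phi_K,\qquad0\le P\varphi'\le C\varphi,\qquad\varphi\le\frac CK\min\Big\{1,\frac PK\Big\}^{m-1}.\tag{4.1}$$
The quantity we follow is
$$Y_K(s):=\int\Phi_K\,v^{-n}.$$
Set $\theta_K=1$ if $\beta>2$ and $\theta_K=\log K$ if $\beta=2$.

**Proposition 4.1 (Almost monotonicity).** *There is $C_0=C_0(n,p)\ge4$ such that, for every $K\ge C_0$ and almost every $s$ with $N(s)\le K/C_0$,*
$$Y_K'\le-c\,\theta_KK^{-2}\,Y_K+CK^{-\beta}+Ce(s).\tag{4.2}$$

The constants depend neither on the solution nor on its energy. The rest of the section proves this proposition. We fix such a time $s$ and abbreviate
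$$d\omega=\varphi v^{1-n}\,d\mathrm{vol}_g,\qquad Z=P-\frac{p\Lambda}v,\qquad\mathcal G=\int|Q|^2d\omega,\qquad I_j=\int P^2\ell^j\,d\omega .$$
Note that $|Z|\le CP$ and $|D|\le\sqrt n\,|Q|$.

### 4.1 Two integral identities

**Lemma 4.2 (Time derivative).**
$$Y_K'\le(n+1)\int FZ\,d\omega+C\int_{\{P>K\}}|F|P\,d\omega+C\int|F||Q|\,d\omega .$$

*Proof.* Apply Lemma 2.3 to $f=\Phi_Kv^{-n}$, which is convex in $\xi=\nabla v$. Here
$$f_\xi=n(p-1)\varphi v^{-n-1}X,\qquad f_v=-(P\varphi+n\Phi_K)v^{-n-1},\qquad f_\Lambda\ge0 .$$
By (3.5),
$$\operatorname{div}f_\xi=v^{-n-1}\Big[n(p-1)\big(\varphi P+\varphi D+\varphi'X\cdot\nabla P\big)-(n+1)p\,\varphi\Big(P-\frac\Lambda v\Big)\Big].$$
Since $v_s=v^2F$ and $\Lambda'\le0$, we obtain
$$Y_K'\le\int Fv^{1-n}\Big\{(n+1)\varphi Z+\big[(p-2)P\varphi-n\Phi_K\big]-n(p-1)\big(\varphi D+\varphi'X\cdot\nabla P\big)\Big\}.$$
By the choice of $m$, the square bracket vanishes where $P\le K$. Elsewhere it is at most $CP\varphi$ in absolute value. The last term in the braces is bounded by $C\varphi|Q|$, by (3.5) and (4.1). ∎

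The same expression $Z$ appears in the elliptic identity.

**Lemma 4.3 (Obata type inequality).**
$$\frac{n-1}{n(p-1)}\int DZ\,d\omega\le-\frac{\mathcal G}{p-1}-\int\mathrm{Ric}(X,X)\,d\omega+C\int|D||Q|\,d\omega .$$

*Proof.* Use (2.1) with $\psi=\varphi v^{1-n}$. We have
$$\operatorname{tr}\big((\nabla X)^2\big)-(\operatorname{div}X)^2=\operatorname{tr}(Q^2)-D^2-\tfrac{n-1}n(P^2+2PD),$$
$$X\operatorname{div}X-\nabla_XX=\tfrac{n-1}nPX+DX-QX .$$
By (3.5), $\nabla v\cdot QX=\frac vnX\cdot\nabla P$. So the right side of (2.1) equals
$$\frac{n-1}n\int v^{1-n}X\cdot\nabla(P\varphi)-(n-1)\int\Big(\frac{n-1}nP+D\Big)\frac{|\nabla v|^p}v\,d\omega+\int\varphi'v^{1-n}\nabla P\cdot(DX-QX).$$
After an integration by parts the first integral becomes
$$\int v^{1-n}X\cdot\nabla(P\varphi)=-\int P\Big(P+D-(n-1)\frac{|\nabla v|^p}v\Big)d\omega .$$
The terms containing $P^2$ and $P|\nabla v|^p$ now cancel. Since $P-n|\nabla v|^p/v=-Z/(p-1)$, what remains is
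$$\frac{n-1}{n(p-1)}\int DZ\,d\omega=-\int\big[\operatorname{tr}(Q^2)+\mathrm{Ric}(X,X)-D^2\big]d\omega+\int\varphi'v^{1-n}\nabla P\cdot(DX-QX).$$
By (2.2), $\nabla P\cdot QX=\frac nv\nabla v\cdot Q^2X\ge0$ and $\operatorname{tr}(Q^2)\ge|Q|^2/(p-1)$. The two terms on the right that contain $D$ are bounded by $C\int|D||Q|\,d\omega$. ∎

### 4.2 Hardy type estimates

Let $\Psi=\Psi(v,P)$ be of class $C^1$. From $\int\operatorname{div}(\Psi X)=0$ and (3.5) we get
$$\Big|\int\Psi P+\Psi_v|\nabla v|^p\Big|\le C\int\big(|\Psi|+P|\Psi_P|\big)|Q| .\tag{4.3}$$
We use this with three choices of $\Psi$.

**Lemma 4.4.** *If $C_0=C_0(n,p)$ is large enough, then*
$$\int_{\{P>K\}}P^2\,d\omega\le C\mathcal G,\tag{4.4}$$
$$I_2\le C\int|X|^2d\omega+C\int P\ell^2|Q|\,d\omega,\tag{4.5}$$
$$I_2+\mathcal G\ge c\,\theta_KK^{-2}Y_K.\tag{4.6}$$

*Proof.* **Step 1.** Let $\chi$ be a smooth cutoff in $P/K$ that vanishes for $P\le K/2$ and equals $1$ for $P\ge K$. Take $\Psi=\chi^2P\varphi v^{1-n}$. By (3.5),
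$$\Psi P+\Psi_v|\nabla v|^p=-\frac\Psi n\Big(\beta P-(n-1)p'\,\frac\Lambda v\Big).$$
On the support of $\chi$ we have $\Lambda/v\le2K/C_0\le4P/C_0$. For large $C_0$ the bracket is therefore at least $\beta P/2$. So (4.3) gives $\int\chi^2P^2d\omega\le C\int\chi P|Q|\,d\omega$, and (4.4) follows from the Cauchy–Schwarz inequality.

**Step 2.** Where $Pv\ge2\Lambda$ we have $P\ell\le C|X|$. For the remaining set, let $\chi$ be a smooth cutoff in $Pv/\Lambda$ that equals $1$ for $Pv\le2\Lambda$ and vanishes for $Pv\ge3\Lambda$. Take $\Psi=\chi P^{-1}\varphi v^{1-n}$. Then
$$|\Psi|+v|\Psi_v|+P|\Psi_P|\le CP^{-1}\varphi v^{1-n}.$$
Since $P\ell\le C$ on the support of $\chi$, and $Pv\ge1$, inequality (4.3) gives
$$\int_{\{Pv\le2\Lambda\}}P^2\ell^2d\omega\le C\int\Big(|X|^{p'}+\frac{|Q|}P\Big)d\omega .$$
Because $P\ell\ge1$ and $p'<2$, we have $1/P\le P\ell^2$ and $|X|^{p'}\le\varepsilon P^2\ell^2+C_\varepsilon|X|^2$. Taking $\varepsilon$ small proves (4.5).

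**Step 3.** Since $Pv\ell^2=v^2(Pv)^{1-2/p}\ge v^2$, (4.1) gives
$$I_2\ge\int v^2\,\Phi_Kv^{-n}.\tag{4.7}$$
As $v\ge1/K$, this proves (4.6) when $\beta>2$.

Let $\beta=2$. Choose a smooth function $G(\ell)\ge0$ that equals $\log(1/\ell)$ for $\ell\le1/2$ and vanishes for $\ell\ge1$. Take
$$\Psi=G(\ell)\,P\ell^2\varphi v^{1-n}=G(\ell)\,\varphi P^{2/p'-1}v^{-n/p'},$$
where the second expression uses $\beta=2$. By (3.5),
$$\Psi P+\Psi_v|\nabla v|^p=\frac\Lambda v\Psi+O\big(P^2\ell^2\varphi v^{1-n}\big),\qquad|\Psi|+P|\Psi_P|\le CP\ell\,\varphi v^{1-n}.$$
Hence (4.3) and (4.1) yield
$$\int\ell^2G(\ell)\,\Phi_Kv^{-n}\le C(I_2+\mathcal G).\tag{4.8}$$
Split $Y_K$ into three parts. The set $\{P>K\}$ contributes at most $C\mathcal G$, by (4.4) and $Pv\ge1$. The set $\{v\ge K^{-1/2}\}$ contributes at most $KI_2$, by (4.7). On the rest, $1/K\le\ell\le K^{-1/2}$, so $\ell^2G(\ell)\ge\frac12K^{-2}\log K$ and (4.8) applies. This proves (4.6). ∎

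### 4.3 From Ricci curvature to scalar curvature

**Lemma 4.5.**
$$\int\mathrm{Ric}(X,X)\,d\omega\ge cI_2-C\int P\ell^2|Q|\,d\omega-CI_3 .$$

*Proof.* Let $T=\mathrm{Ric}-\frac1n\mathrm{Scal}\,g$, and define
$$\Psi(v,P)=\varphi\int_v^\infty r^{1-n}\Big(\frac{p'}n(Pr-\Lambda)\Big)_+^{1-2/p}dr .$$
This function is $C^1$ because $2/p<1$. By (3.5), $\Psi_v=-\varphi v^{1-n}|\nabla v|^{p-2}$ along the solution. There we also have $P(r-v)\le Pr-\Lambda\le Pr$ for $r\ge v$, so
$$|\Psi|+P|\Psi_P|\le C\varphi v^{2-n}(Pv)^{1-2/p}=CP\ell^2\varphi v^{1-n}.$$
Since $T$ is trace free, $\operatorname{tr}(T\nabla X)=\operatorname{tr}(TQ)$. The identity $\int\operatorname{div}(\Psi\,TX)=0$ therefore reads
$$\int T(X,X)\,d\omega=\int\Psi\operatorname{tr}(TQ)+\Psi\,(\operatorname{div}T)(X)+\Psi_P\,T(X,\nabla P).$$
By (3.5) and $|X|\le P\ell$, the right side is at most $C\int P\ell^2|Q|\,d\omega+CI_3$ in absolute value. The trace part of the Ricci tensor contributes at least $\frac1n\min\mathrm{Scal}\int|X|^2d\omega$, and (4.5) completes the proof. ∎

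### 4.4 Proof of Proposition 4.1

By (3.3) and (3.6), $|F-D|\le CP\ell^p$. Hence
$$\int FZ\,d\omega\le\int DZ\,d\omega+CI_p,\qquad\int|D||Q|\,d\omega\le\int\big(|F|+CP\ell^p\big)|Q|\,d\omega .$$
Insert Lemma 4.3 into Lemma 4.2 and use Lemma 4.5. Young's inequality and (4.4) absorb all mixed terms into $\mathcal G$, and we obtain
$$Y_K'\le-c\,(\mathcal G+I_2)+C\int F^2d\omega+C\big(I_3+I_4+I_p+I_{2p}\big).\tag{4.9}$$
By (4.1) and $1/v\le K$ we have $\varphi/v\le C$. So $\int F^2d\omega\le Ce(s)$.

It remains to treat $I_j$ for $j\in\{3,4,p,2p\}$. These exponents satisfy $2<j\le3p\le n+\beta$. From $v^{p-1}=P\ell^p$ we get
$$P^2\ell^j\varphi v^{1-n}=\varphi P^{1-\beta}\,\ell^{\,j-n-\beta}.$$
Since $1\le\beta<m$, (4.1) gives $\varphi P^{1-\beta}\le CK^{-\beta}$. Splitting $M$ into $\{\ell<\varepsilon\}$ and $\{\ell\ge\varepsilon\}$, we find
$$I_j\le\varepsilon^{j-2}I_2+C_\varepsilon K^{-\beta}.$$
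Fix $\varepsilon$ so small that the multiples of $I_2$ are absorbed in (4.9). Then (4.6) gives (4.2). ∎

## 5 The $p$-Sobolev flow

### 5.1 Uniform bounds

*Proof of Theorem 1.1.* For $L\ge1$ let $K=C_0L$. Put $\gamma_L=c\,\theta_KK^{-2}$ and $\delta_L=CK^{-\beta}/\gamma_L$, with the constants of (4.2). Then $\delta_L\to0$ as $L\to\infty$. If $N\le L$ on $[s_0,s]$, Proposition 4.1 gives
$$Y_K(s)\le Y_K(s_0)\exp\big(-\gamma_L(s-s_0)\big)+\delta_L+C\int_{s_0}^\infty e.\tag{5.1}$$
On $\{v<4/L\}$ we have $P/K\ge1/(4C_0)$. With $\nu:=\nu_0\,\Phi\big(1/(4C_0)\big)$, Lemma 3.3 therefore says:
$$\text{if }N\le L\text{ on }[s_*-1,s_*]\text{ and }N(s_*)\ge L/2,\text{ then }\max_{[s_*-1,s_*]}Y_K\ge\nu.\tag{5.2}$$
Fix $L_*\ge1$ such that $\delta_L\le\nu/4$ for all $L\ge L_*$. This number does not depend on the solution.

**Step 1: $N$ is bounded.** Choose $s_0$ with $\Lambda(s_0)\le2$ and $C\int_{s_0}^\infty e\le\nu/4$. The function $P(\cdot,s_0)$ is bounded. So we can take $L\ge L_*$ with $Y_K(s_0)\le\nu/4$ and $N<L$ on $[s_0,s_0+1]$. Suppose that $N$ reaches $L$, for the first time at $s_*>s_0+1$. Then (5.1) gives $Y_K\le3\nu/4$ on $[s_*-1,s_*]$, contrary to (5.2). Hence $N<L$ on $[s_0,\infty)$.

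**Step 2: $\bar N:=\limsup_{s\to\infty}N(s)\le L_*$.** Otherwise take $L=\frac32\bar N$. Then $N\le L$ at all large times, and (5.1) gives $\limsup Y_K\le\nu/4$. But $N(s_*)\ge L/2$ at arbitrarily large times, which again contradicts (5.2).

**Step 3: conclusion.** By (3.2), $u\le\kappa(2L_*)^a$ at large times. Coercivity gives $\lambda_\infty\ge c$, so $\kappa\le C$. The volume constraint gives $\kappa\ge c$, so $\lambda_\infty\le C$. Proposition 3.2(ii), applied with the datum $u(t-1)$, now yields (1.2).

The orbit is thus precompact and continuous in $C^1(M)$ for large $t$. Its set of limit points is therefore nonempty, compact and connected. Let $u(t_j)\to u_\infty$ with $t_j\to\infty$. By (3.1) and (1.2), $\int_{t_j}^{t_j+1}\!\int u_t^2\to0$. So $u(t_j+t)\to u_\infty$ in $L^2$, and hence in $C^1$, uniformly for $t\in[0,1]$. Passing to the limit in (1.1) gives the stationary equation. ∎

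*Proof of Theorem 1.2.* A positive weak solution $U$ of (1.3) is of class $C^1$ [14]. The function $U/\|U\|_{p^*}$ is a time independent solution of (1.1), with $\lambda=\|U\|_{p^*}^\sigma\ge c$. By (1.2), $U$ is bounded in $C^{1,\alpha}$ and bounded away from zero by constants independent of $U$. This gives compactness. A multiple of any limit point in Theorem 1.1 solves (1.3), so the set is nonempty. ∎

### 5.2 Optimality

We use two known results.

(A) (Druet [15, Theorem 1].) If $\mathrm{Scal}(x_0)<n(n-1)k_0$, then every set of finite perimeter in a sufficiently small ball about $x_0$ has at least the perimeter of the ball of equal volume in the simply connected space form of curvature $k_0$.

(B) (Figalli and Zhang [17, Theorem 1.1], for $p\ge2$.) For $z\in\dot W^{1,p}(\mathbb R^n)$,
$$\inf_V\|\nabla(z-V)\|_p^p\le C\big(\|\nabla z\|_p^p-S\|z\|_{p^*}^p\big),$$
where $V$ runs over the extremals $b_1(1+b_2|y-y_0|^{p'})^{-a}$.

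**Lemma 5.1 (Local Sobolev inequality).** *Under the hypotheses of Theorem 1.3 there is a ball $B\subset M$ such that $\int|\nabla z|^p\ge S\|z\|_{p^*}^p$ for all $z\in W_0^{1,p}(B)$.*

*Proof.* The flat case is clear. If $\mathrm{Scal}(x_0)<0$, use (A) with $k_0=0$ and Schwarz symmetrization.

Let $\beta<2$, and let $z^*$ be the Euclidean symmetrization of $|z|$. It is supported in a ball $\{|y|\le\rho\}$, with $\rho$ small if $B$ is small. By (A) with some $k_0>0$ and the coarea formula,
$$\int_M|\nabla z|^p\ge\int_{\mathbb R^n}(1-C|y|^2)\,|\nabla z^*|^p .$$
Put $\delta=\|\nabla z^*\|_p^p-S\|z^*\|_{p^*}^p$. It suffices to show that $\int|y|^2|\nabla z^*|^p\le C\rho^2\delta$.

By (B) there is an extremal $V$, centred at some $y_0$, with $\|\nabla(z^*-V)\|_p^p\le C\delta$. Let $\tau(r)=\int_{|y-y_0|>r}|\nabla V|^p$. The explicit form of $V$ gives $\tau(r)\le C(\rho/r)^\beta\tau(\rho)$ for $r\le\rho$.

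On the half-space $(y-y_0)\cdot y_0\ge0$ we have $|y|\ge|y-y_0|$. Hence $\tau(\rho)\le2\int_{|y|>\rho}|\nabla V|^p\le C\delta$. On the half-space $y\cdot y_0\le0$ we have $|y-y_0|\ge|y|$. Since $z^*$ is radial, it follows that
$$\int_{|y|>r}|\nabla z^*|^p\le C\delta+C\tau(r)\le C(\rho/r)^\beta\delta\qquad(r\le\rho).$$
Multiply by $2r$ and integrate over $(0,\rho)$. The integral converges because $\beta<2$. ∎

*Proof of Theorem 1.3.* **Step 1: an energy barrier.** Let $x_0$ be the centre of $B$, and let $B'\Subset B$ be a concentric ball. Take a smooth $\zeta$ with $0\le\zeta\le1$, $\zeta=0$ on $B'$ and $\zeta=1$ near $M\setminus B$. Put $\eta=1-\zeta^p$. By convexity, for $u\in\mathcal U$,
$$|\nabla(\eta u)|^p\le\eta|\nabla u|^p+p^p|\nabla\zeta|^pu^p .$$
Apply Lemma 5.1 to $\eta u$ and the Sobolev inequality on $M$ to $\zeta u$. If $h_0$ is large, we obtain
$$E(u)\ge S\|\eta u\|_{p^*}^p+c\|\zeta u\|_{p^*}^p+\|u\|_p^p .$$
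Let $\vartheta(u)=\int_{M\setminus B'}u^{p^*}$. By Hölder's inequality,
$$\|\eta u\|_{p^*}^p\ge\int(\eta u)^{p^*}\ge1-p^*\int\zeta^pu^{p^*}\ge1-p^*\vartheta(u)^{p/n}\|\zeta u\|_{p^*}^p .$$
So there is $\vartheta_0\in(0,1)$ such that
$$E(u)\ge S+\|u\|_p^p\qquad\text{whenever }\vartheta(u)\le\vartheta_0.\tag{5.3}$$

**Step 2: a degree argument.** Let $\mathbf y:M\to\mathbb R^n$ be a smooth map that agrees on $\overline{B'}$ with normal coordinates centred at $x_0$. Put $\mathbf b(u)=\int\mathbf y\,u^{p^*}$. We claim that for small $\varepsilon>0$,
$$E(u)\le S+\varepsilon,\quad\vartheta(u)\le\vartheta_0,\quad\mathbf b(u)=0\quad\Longrightarrow\quad\vartheta(u)<\vartheta_0.\tag{5.4}$$
Indeed, take a sequence of such functions with $\varepsilon\to0$. By (5.3) it tends to $0$ in $L^p$. By Lions' lemma [23], a subsequence of $u^{p^*}$ converges to an atomic probability measure whose masses $m_i$ satisfy $\sum m_i^{p/p^*}\le1$. So the limit is a single Dirac mass, located in $\overline{B'}$. The condition $\mathbf b=0$ places it at $x_0$, and then $\vartheta(u)\to0$.

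Fix such an $\varepsilon\le1$. For $x\in M$ let $\phi_x\in\mathcal U$ be an extremal of scale $\mu$, transplanted to $x$ by the exponential map, cut off, increased by $\mu$, and normalized. As $\mu\to0$, we have $E(\phi_x)\to S$ and $\phi_x^{p^*}\rightharpoonup\delta_x$ uniformly in $x$. Fix $\mu$ small, with $E(\phi_x)\le S+\varepsilon$, and let $u_x$ be the solution with datum $\phi_x$.

Consider the map $(x,t)\mapsto\mathbf b(u_x(t))$ on the open set $\{\vartheta(u_x(t))<\vartheta_0\}$ in $M\times[0,T]$. Since the energy decreases, (5.4) shows that its zero set is compact. At $t=0$ all zeros lie near $x_0$, where the map is uniformly close to the coordinate map. So its degree modulo $2$ equals $1$ at $t=0$, and therefore at $t=T$. By (5.3) and $1\le\|u\|_\infty^\sigma\|u\|_p^p$, we conclude:
$$\text{for every }T\text{ there is }x\in M\text{ with }\|u_x(T)\|_\infty^\sigma\ge1/\varepsilon.\tag{5.5}$$

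**Step 3.** Suppose that, for some $L$, every solution satisfies $\limsup\|u(t)\|_\infty<L$. We use the standard argument for point dissipative systems [4]. Let $\mathcal K$ be the $C^1$ closure of
$$\{u(1):\ u_0\le L,\ E(u_0)\le S+1\}.$$
By Proposition 3.2(ii), $\mathcal K$ is a compact subset of $\mathcal U$. By continuous dependence there is $T_1$ such that every solution starting in $\mathcal K$ has $\|u(t)\|_\infty<L$ at some $t\le T_1$.

Consequently, a solution with energy at most $S+1$ that is bounded by $L$ at a time $t_0$ is again bounded by $L$ at some time in $[t_0+1,t_0+1+T_1]$. By Proposition 3.2(ii), it is bounded for all $t\ge t_0$ by a constant $L'$ that does not depend on $\varepsilon$.

The family $\{\phi_x\}$ is compact, so there is $T$ such that each $u_x$ is bounded by $L$ at some time before $T$. Then $\|u_x(T)\|_\infty\le L'$ for all $x$. For small $\varepsilon$ this contradicts (5.5). ∎

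## Appendix A. Proofs of the technical tools

*Proof of Lemma 2.1.* For smooth $X$,
$$\operatorname{div}(\nabla_XX-X\operatorname{div}X)=\operatorname{tr}\big((\nabla X)^2\big)-(\operatorname{div}X)^2+\mathrm{Ric}(X,X).$$
In general, approximate $X$ in $W^{1,2}$ by uniformly bounded smooth fields. ∎

*Proof of Lemma 2.2.* Let $A$ and $B$ be symmetric, with $A$ positive definite and with eigenvalues $a_i$ whose ratios are at most $p-1$. In an eigenbasis of $A$,
$$\operatorname{tr}\big((AB)^2\big)=\sum a_ia_jB_{ij}^2\ge\frac1{p-1}\sum a_i^2B_{ij}^2=\frac{|AB|^2}{p-1}.\tag{A.1}$$
Choose smooth functions $f_\varepsilon$ of mean zero converging to $\operatorname{div}X$ in $L^2$. Let $v_\varepsilon$ be the smooth solution of $\operatorname{div}X_\varepsilon=f_\varepsilon$, where $X_\varepsilon=(|\nabla v_\varepsilon|^2+\varepsilon)^{(p-2)/2}\nabla v_\varepsilon$. By the monotonicity of the operator, $\nabla v_\varepsilon\to\nabla v$ in $L^p$, so $X_\varepsilon\to X$ in $L^{p'}$.

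The endomorphism $\nabla X_\varepsilon$ has the form $AB$. So (A.1) and (2.1) with $\psi=1$ give
$$\|\nabla X_\varepsilon\|_2\le C(\|f_\varepsilon\|_2+\|X_\varepsilon\|_2).$$
Interpolate $\|X_\varepsilon\|_2$ between $\|\nabla X_\varepsilon\|_2$ and $\|X_\varepsilon\|_1$, and let $\varepsilon\to0$. This proves the first assertion.

Almost everywhere on $\{X=0\}$ we have $\nabla X=0$, and (2.2) is clear. On the open set $\{X\ne0\}$, the gradient $\nabla v=|X|^{p'-2}X$ lies in $W^{1,2}_{\rm loc}$, and $Q=AB$ with
$$A=|\nabla v|^{p-2}\Big(\mathrm{Id}+(p-2)\frac{\nabla v\otimes\nabla v}{|\nabla v|^2}\Big),\qquad B=\nabla^2v-bA^{-1}.$$
The first inequality in (2.2) is (A.1). Since $A\nabla v=(p-1)X$, we also have $\nabla v\cdot Q^2X=(p-1)\,BX\cdot ABX\ge0$. ∎

*Proof of Lemma 2.3.* To pass from time $s-\delta$ to time $s$, first change $(v,\Lambda)$ and then change $\xi$. By convexity, the second increment of $\int f$ is at most
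$$\int f_\xi(s)\cdot\nabla\big(v(s)-v(s-\delta)\big)=-\int\operatorname{div}f_\xi(s)\,\big(v(s)-v(s-\delta)\big).$$
Divide by $\delta$ and let $\delta\to0$. The difference quotients of $v$ converge in $L^2$, so the formula holds with "$\le$" in the sense of distributions. Reversing time gives "$\ge$". ∎

## Appendix B. Proof of Proposition 3.2

**Step 1.** Consider
$$\partial_\tau w^q=\Delta_pw-hw^{p-1},\qquad w(0)=u_0.\tag{B.1}$$
While $w$ stays between two positive constants, $w^q$ solves an evolutionary $p$-Laplace equation with bounded coefficients. The standard theory then applies in charts with $\det g=1$.

Time discretization [1] gives a solution with $\partial_\tau w\in L^2$ and $E(w(\tau))\le E(u_0)$. The comparison principle follows by testing with an approximate sign function and using Gronwall's lemma [1, 21]. Comparison with the solutions of $(w^q)'=\pm\|h\|_\infty w^{p-1}$ bounds $w$ from above on bounded intervals. It also keeps $w$ positive for a time depending only on $\min u_0$. The solution is continuous up to $\tau=0$, and $w$ and $\nabla w$ satisfy interior Hölder estimates [11, 24], as in [21, Section 5.2].

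For $k>0$ the function $kw(x,k^{-\sigma}\tau)$ solves the equation in (B.1) with datum $ku_0$. Comparison for $k>1$ gives the Bénilan–Crandall inequality [3]
$$\sigma\tau\,w_\tau\le w .$$
Comparison with these rescalings also shows that $w$ depends continuously on $u_0$ in the uniform norm.

**Step 2.** Put $\varrho=\|w(\tau)\|_{p^*}$, $u=w/\varrho$ and $dt=\varrho^{-\sigma}d\tau$. Then $u$ solves (1.1) with $\lambda=-q\frac d{dt}\log\varrho$. The transformation can be reversed, which gives uniqueness and (iii). Testing (1.1) with $u$ gives $\lambda=E(u)\ge c$, and Lemma 2.3 gives (3.1). Thus
$$\exp(-\bar\lambda t/q)\le\varrho\le1,$$
and the upper bound in (ii) follows from Step 1.

**Step 3.** Since $\varrho$ decreases, $\tau\ge t\varrho^\sigma$. The Bénilan–Crandall inequality becomes $u_t/u\le1/(\sigma t)+\lambda/q$. Hence, for almost every $t$,
$$-\Delta_pu+\Big(h+\frac q{\sigma t}u^\sigma\Big)u^{p-1}\ge0\quad\text{in }M .$$
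For $t$ in a compact subset of $(0,\infty)$ the coefficient is bounded, by Step 2. Trudinger's weak Harnack inequality [30] along a chain of balls gives $\min u(t)\ge c\|u(t)\|_{p-1}$. The right side is bounded from below, because $u$ is bounded and $\|u\|_{p^*}=1$. So the solution continues for all $t$. The remaining bounds in (i) and (ii) follow from the Hölder estimates of Step 1. ∎
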